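\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools,a4wide,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On extremal rays and simplicial string cones in types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The string cone of a reduced word for the longest element of a Weyl group is a polyhedral cone whose lattice points label the crystal $\B(\infty)$.
Cho, Fujita, and Lee determined when it is simplicial in types $B$ and $C$ by analyzing paths in folded wiring diagrams.
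We give a short proof of their theorem which uses a few explicit extremal rays and no description of the cone by inequalities.
The same argument shows that no string cone of type $D$, $E$, or $F$ is simplicial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra, $w_0$ the longest element of its Weyl group $W$, and $N$ the length of $w_0$.
Each word $\bm i$ in the set $R(w_0)$ of reduced words for $w_0$ identifies Kashiwara's crystal $\B(\infty)$ with the lattice points of a cone $\Cone_{\bm i}\subseteq\R^N$, the \emph{string cone} \cite{Lit98,BZ01}.
A dominant integral weight $\lambda$ contributes $N$ further inequalities, which cut out the \emph{string polytope} $\Delta_{\bm i}(\lambda)$.
Inequalities for $\Cone_{\bm i}$ were found by Littelmann \cite{Lit98} for special words, by Gleizer--Postnikov \cite{GP00} in type $A$, and by Berenstein--Zelevinsky \cite{BZ01} in general.
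They can be redundant (see \cite{KS}), so it is not easy to read off even the number of facets.
The words for which this number is smallest possible, that is, for which $\Cone_{\bm i}$ is simplicial, were classified by Cho--Kim--Lee--Park \cite{CKLP21} in type $A$ and by Cho--Fujita--Lee \cite{CFL} in types $B$ and $C$.
The purpose of this paper is to give a simpler proof of the latter classification.

Number the Dynkin diagram of type $B_n$ or $C_n$ along the path so that the double edge joins $n-1$ and $n$.
Put $\bm t_q\coloneqq(q,q+1,\dots,n,\dots,q+1,q)$ and
\[
\bm i_C^{(n)}\coloneqq(\bm t_n,\bm t_{n-1},\bm t_{n-2},\dots,\bm t_1),\qquad
\bm j_C^{(n)}\coloneqq(n-1,n,n-1,n,\bm t_{n-2},\dots,\bm t_1).
\]
A \emph{$2$-move} interchanges two consecutive letters whose simple reflections commute.

\begin{theorem}[{\cite[Theorem 1.1]{CFL}; see Section~\ref{sec_simplicial}}]\label{thm_main}
Let $\g$ be of type $B_n$ or $C_n$ with $n\geq2$. The following conditions on $\bm i\in R(w_0)$ are equivalent.
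\begin{enumerate}
\item $\Delta_{\bm i}(\lambda)$ has exactly $2N$ facets for every \textup{(}equivalently, for one\textup{)} regular dominant integral weight $\lambda$.
\item $\Cone_{\bm i}$ is simplicial.
\item Up to $2$-moves, $\bm i$ is $\bm i_C^{(n)}$ or $\bm j_C^{(n)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk_moves}
The words ``up to $2$-moves'' are absent from the June 2023 version of \cite{CFL}, but they are needed, since a $2$-move only permutes the coordinates of $\Cone_{\bm i}$.
They add exactly one word when $n\geq3$, and none when $n=2$.
Indeed, $\bm i_C^{(n)}$ admits no $2$-move.
For $n\geq 3$ the only $2$-move on $\bm j_C^{(n)}$ interchanges its fourth and fifth letters $n$ and $n-2$, and the only $2$-move on the resulting word undoes this.
For $n=3$ the extra word is $(2,3,2,1,3,2,3,2,1)$.
\end{remark}

The proof in \cite{CFL} folds the Gleizer--Postnikov paths of type $A_{2n-1}$, develops criteria for a folded path to give a facet, and constructs additional facets by a case analysis of wiring diagrams.
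We look at rays instead.
In a simplicial string cone, no two extremal rays have their last nonzero coordinate in the same position.
On the other hand, the letter of $\bm i$ that is the last to appear gives an explicit family of extremal rays of $\Cone_{\bm i}$ (Proposition~\ref{prop_rays}).
Comparing these rays with one more family of points of $\Cone_{\bm i}$ determines the end of the word.
About string cones we use only the basic facts (F1)--(F3) of Section~\ref{sec_prelim}.
The comparison works in every type, and so it also yields the following.

\begin{theorem}[{see Section~\ref{sec_simplicial}}]\label{thm_DEF}
In types $D_n$ \textup{(}$n\geq4$\textup{)}, $E_6$, $E_7$, $E_8$, and $F_4$, no string cone is simplicial.
\end{theorem}

Several ingredients come from earlier work.
The induction on the rank which removes the final block $\bm t_1$ is that of \cite{CFL}, modeled on \cite{CKLP21}.
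The images of extremal weight vectors under the Kashiwara embedding, used in Lemma~\ref{lem_points}, were described by Nakashima \cite{Nak02}.
The facet count in Proposition~\ref{prop_facets} appears in \cite{CKLP21} for type $A$ and in \cite{CFL} for types $B$ and $C$.
The product decomposition in Proposition~\ref{prop_product} goes back to Littelmann \cite{Lit98} (see also \cite[Section 3.4]{BZ01}).
We prove all three statements directly. The new part is Section~\ref{sec_rays} together with Proposition~\ref{prop_shape}.

Section~\ref{sec_prelim} recalls the Kashiwara embedding and counts the facets of string polytopes.
Section~\ref{sec_rays} constructs the extremal rays.
Theorems~\ref{thm_main} and~\ref{thm_DEF} are proved in Section~\ref{sec_simplicial}, and Section~\ref{sec_GT} recovers the application to Gelfand--Tsetlin polytopes given in \cite{CFL}.

\section{Kashiwara embedding and string cones}\label{sec_prelim}

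In this section and the next, $\g$ is of arbitrary type.
We write $\alpha_i$, $h_i$, $\varpi_i$, $s_i$ ($i\in I$) for the simple roots, simple coroots, fundamental weights, and simple reflections, and set $\rho\coloneqq\sum_i\varpi_i$.
For $J\subseteq I$, let $\g_J$ be the corresponding semisimple subalgebra and $W_J$ its Weyl group.
Fix $\bm i=(i_1,\dots,i_N)\in R(w_0)$.
We call $k$ a \emph{position} and $i_k$ its \emph{letter}.
The unit vectors of $\R^N$ are $\bm e_1,\dots,\bm e_N$, and $\bm a\leq\bm a'$ is meant coordinatewise.

\subsection{String cones and string polytopes}

Let $\tilde e_i,\tilde f_i,\varepsilon_i$ be the usual maps on $\B(\infty)$, $u_\infty$ its highest element, and $b\mapsto b^*$ Kashiwara's weight-preserving involution.
The \emph{Kashiwara embedding} sends $b$ to the string parameters of $b^*$:
\[
\Psi(b)\coloneqq(a_1,\dots,a_N),\qquad a_k\coloneqq\varepsilon_{i_k}\bigl(\tilde e_{i_{k-1}}^{a_{k-1}}\cdots\tilde e_{i_1}^{a_1}b^*\bigr).
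\]
For $\bm a\in\R^N$, set
\[
\nu(\bm a)\coloneqq\sum_k a_k\alpha_{i_k},\qquad
\sigma_k(\bm a)\coloneqq a_k+\sum_{l>k}\langle\alpha_{i_l},h_{i_k}\rangle a_l .
\]
We use the following standard facts.
\begin{enumerate}
\item[(F1)] (\cite[Section 1]{Lit98}, \cite[Proposition 3.5]{BZ01}.)
The map $\Psi$ is a bijection from $\B(\infty)$ onto the set of lattice points of a rational polyhedral cone $\Cone_{\bm i}\subseteq\R_{\geq0}^N$, the string cone. The weight of $b$ is $-\nu(\Psi(b))$.
\item[(F2)] (\cite{Kas93}, \cite[Section 2.4]{NZ97}.)
We have $\Psi(\tilde f_ib)=\Psi(b)+\bm e_l$, where $l$ is the first position that maximizes $\sigma_l(\Psi(b))$ among the positions with letter $i$.
\item[(F3)] (\cite{Kas91}, \cite[Section 2]{Nak99}.)
For $\lambda$ dominant integral, there is a map $\pi_\lambda\colon\B(\infty)\to\B(\lambda)\sqcup\{0\}$ which commutes with all $\tilde f_i$ and sends $u_\infty$ to the highest element.
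It is nonzero exactly on $\{b\mid\varepsilon_i(b^*)\leq\langle\lambda,h_i\rangle\text{ for all }i\}$, and it maps this set bijectively onto $\B(\lambda)$.
\end{enumerate}
In \cite{NZ97}, (F2) is stated for an infinite word. It applies to any infinite extension of $\bm i$, for which all coordinates after the $N$th vanish.
The string polytope is
\begin{equation}\label{eq_polytope}
\Delta_{\bm i}(\lambda)\coloneqq\{\bm a\in\Cone_{\bm i}\mid\sigma_k(\bm a)\leq\langle\lambda,h_{i_k}\rangle\text{ for }1\leq k\leq N\}.
\end{equation}

\begin{remark}\label{rmk_standard}
We record two familiar consequences.
\begin{enumerate}
\item A $2$-move permutes the forms $\sigma_k$ and keeps the order of the positions with a given letter. By (F2), its effect on $\Cone_{\bm i}$ and $\Delta_{\bm i}(\lambda)$ is to interchange two coordinates.
\item If $\bm i'=(i_1,\dots,i_m)$ is a reduced word for the longest element of $W_J$, then the face $a_{m+1}=\dots=a_N=0$ of $\Cone_{\bm i}$ is the string cone $\Cone_{\bm i'}$ of $\g_J$. This is because the elements of $\B(\infty)$ with weight in the span of $\{\alpha_i\}_{i\in J}$ form the crystal $\B(\infty)$ of $\g_J$.
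\end{enumerate}
\end{remark}

\subsection{Extremal weight vectors}

Put $v_m\coloneqq s_{i_1}\cdots s_{i_m}$ for $0\leq m\leq N$.
The roots $\beta_k\coloneqq v_{k-1}\alpha_{i_k}$ list the positive roots without repetition.
For a dominant integral weight $\lambda$, define
\[
p_k(\lambda)\coloneqq\langle v_{k-1}^{-1}\lambda,h_{i_k}\rangle=\langle\lambda,\beta_k^\vee\rangle\geq0,\qquad
\bm p^m(\lambda)\coloneqq(p_1(\lambda),\dots,p_m(\lambda),0,\dots,0).
\]
Then
\begin{equation}\label{eq_weight}
v_m^{-1}\lambda=\lambda-\nu(\bm p^m(\lambda)).
\end{equation}
For $k\leq m$ this gives $\sigma_k(\bm p^m(\lambda))=p_k(\lambda)+\langle v_k^{-1}\lambda-v_m^{-1}\lambda,h_{i_k}\rangle$.
Since $\langle v_k^{-1}\lambda,h_{i_k}\rangle=-p_k(\lambda)$, we obtain
\begin{equation}\label{eq_sigma}
\sigma_k(\bm p^m(\lambda))=-\langle v_m^{-1}\lambda,h_{i_k}\rangle\qquad(k\leq m).
\end{equation}

\begin{lemma}\label{lem_points}
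Let $\lambda$ be dominant integral, and $0\leq m\leq N$.
\begin{enumerate}
\item $\bm p^m(\lambda)\in\Cone_{\bm i}$.
\item If $\langle v_m^{-1}\lambda,h_i\rangle>0$, then the letter $i$ occurs after position $m$. The first such position $l$ satisfies $p_l(\lambda)>0$ and $\bm p^m(\lambda)+\bm e_l\in\Cone_{\bm i}$.
\item If $\pi_\lambda(b)\neq0$, then $\Psi(b)\leq\bm p^N(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $b_m\coloneqq\tilde f_{i_m}^{p_m(\lambda)}\cdots\tilde f_{i_1}^{p_1(\lambda)}u_\infty$.
We prove $\Psi(b_m)=\bm p^m(\lambda)$ by induction on $m$, and obtain (2) along the way.
The case $m=0$ is clear.
Assume the equality for $m$, and let $c\coloneqq\langle v_m^{-1}\lambda,h_i\rangle>0$.
By \eqref{eq_weight}, the number $\langle v_k^{-1}\lambda,h_i\rangle$ can decrease only at positions $k$ with letter $i$, and it is nonpositive for $k=N$.
Hence $l$ exists and $p_l(\lambda)\geq c$.
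At the positions $k$ with letter $i$, \eqref{eq_sigma} gives
\begin{equation}\label{eq_step}
\sigma_k(\bm p^m(\lambda)+t\bm e_l)=
\begin{cases}
2t-c&\text{if }k<l,\\
t&\text{if }k=l,\\
0&\text{if }k>l.
\end{cases}
\end{equation}
For $0\leq t<c$ the first maximum is at $l$.
By (F2), $\Psi(\tilde f_i^tb_m)=\bm p^m(\lambda)+t\bm e_l$ for $t=0,1,\dots,c$.
Taking $t=1$ proves (2).
Taking $i=i_{m+1}$ and $t=c$ completes the induction step, which is trivial if $p_{m+1}(\lambda)=0$.

For (3), recall that $\tilde f_i^c$ does not kill an element of $\B(\lambda)$ whose weight $\mu$ has $\langle\mu,h_i\rangle=c\geq0$.
So $\pi_\lambda(b_N)$ is nonzero. Its weight is $w_0\lambda$, so it is the lowest element of $\B(\lambda)$.
Some sequence of operators $\tilde f_i$ carries $\pi_\lambda(b)$ to this element, and by (F3) the same sequence carries $b$ to $b_N$.
By (F2), no coordinate decreases on the way.
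\end{proof}

Since $p_k(\rho)\geq1$, the last nonzero coordinate of $\bm p^k(\rho)$ is the $k$th.
Thus the pointed cone $\Cone_{\bm i}$ has dimension $N$.
It is \emph{simplicial} if it has exactly $N$ extremal rays, or equivalently exactly $N$ facets.

\subsection{Facets of string polytopes}

\begin{proposition}\label{prop_facets}
If $\lambda$ is regular dominant integral, then $\Delta_{\bm i}(\lambda)$ has exactly $N$ more facets than $\Cone_{\bm i}$.
\end{proposition}

\begin{proof}
The $N$ inequalities in \eqref{eq_polytope} are strict at the origin.
So $\Delta_{\bm i}(\lambda)$ has dimension $N$, and its facets through the origin correspond to those of $\Cone_{\bm i}$.
It remains to show that none of the $N$ inequalities can be dropped.
Fix $k$, let $i\coloneqq i_k$, and for $M>0$ put
\[
\bm a\coloneqq\bigl(\bm p^{k-1}(\rho)+\tfrac12\bm e_k\bigr)+M\bm p^N(-w_0\varpi_i).
\]
The first summand lies between $\bm p^{k-1}(\rho)$ and $\bm p^k(\rho)$, so $\bm a\in\Cone_{\bm i}$.
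By \eqref{eq_step}, this summand has $\sigma_k=\frac12$, and $\sigma_l\leq0$ at all other positions $l$ with letter $i$.
By \eqref{eq_sigma}, the second summand has $\sigma_l=M$ if $i_l=i$ and $\sigma_l=0$ otherwise.
For large $M$, the ratio $\sigma_l(\bm a)/\langle\lambda,h_{i_l}\rangle$ therefore has a positive maximum which is attained only at $l=k$.
A suitable positive multiple of $\bm a$ violates the $k$th inequality and no other.
\end{proof}

\section{Extremal rays of string cones}\label{sec_rays}

Every element of $I$ occurs in $\bm i$.
Let $j$ be the letter whose first occurrence comes last, and let $d$ be the position of that occurrence.
Set
\[
J\coloneqq I\setminus\{j\},\qquad T\coloneqq\{k\mid p_k(\varpi_j)>0\}.
\]
The letters before position $d$ are exactly the elements of $J$.
In particular, $v_{d-1}$ fixes $\varpi_j$, the smallest element of $T$ is $d$, and $p_d(\varpi_j)=1$.

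\begin{proposition}\label{prop_rays}
For every $k\in T$, the vector $\bm p^k(\varpi_j)$ spans an extremal ray of $\Cone_{\bm i}$.
\end{proposition}

\begin{proof}
We claim that every point $\bm a$ of the face $a_1=\dots=a_{d-1}=0$ of $\Cone_{\bm i}$ satisfies
\begin{equation}\label{eq_bound}
\bm a\leq a_d\,\bm p^N(\varpi_j).
\end{equation}
The face is rational, so we may assume $\bm a=\Psi(b)$.
The definition of $\Psi$ gives $\varepsilon_i(b^*)=0$ for $i\in J$ and $\varepsilon_j(b^*)=a_d$.
Thus \eqref{eq_bound} follows from (F3) and Lemma~\ref{lem_points}(3) with $\lambda=a_d\varpi_j$.

Now let $\bm p^k(\varpi_j)=\bm a+\bm a'$ with $\bm a,\bm a'\in\Cone_{\bm i}$.
Both summands vanish before position $d$ and after position $k$, and $a_d+a'_d=1$.
By \eqref{eq_bound}, $\bm a\leq a_d\,\bm p^k(\varpi_j)$ and $\bm a'\leq a'_d\,\bm p^k(\varpi_j)$.
The sum of these two inequalities is an equality, so each of them is an equality.
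\end{proof}

The next corollary is all that we need to know about a simplicial string cone.

\begin{corollary}\label{cor_skip}
Assume that $\Cone_{\bm i}$ is simplicial.
Let $v_m\alpha_i$ be a positive root, and let $l$ be the first position after $m$ with letter $i$.
If $l\in T$, then $l$ is the first element of $T$ after $m$.
\end{corollary}

\begin{proof}
Say that a nonzero vector \emph{ends at} the position of its last nonzero coordinate.
Since $\Cone_{\bm i}\subseteq\R^N_{\geq0}$, any expression of a point ending at $k$ as a sum of vectors on extremal rays includes a vector ending at $k$.
Applied to the points $\bm p^k(\rho)$, this shows that some extremal ray ends at each of the $N$ positions.
As there are only $N$ rays, exactly one ends at each position.
By Proposition~\ref{prop_rays}, the one ending at $l$ is spanned by $\bm p^l(\varpi_j)$.

We have $\langle v_m^{-1}\rho,h_i\rangle>0$, so $\bm p^m(\rho)+\bm e_l\in\Cone_{\bm i}$ by Lemma~\ref{lem_points}(2).
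This point ends at $l$, so it is $\geq c\,\bm p^l(\varpi_j)$ for some $c>0$.
It vanishes at all positions $k$ with $m<k<l$, and hence none of them belongs to $T$.
\end{proof}

\begin{example}
Let $\bm i=(3,2,3,1,2,1,3,2,1)$ in type $C_3$.
Here $j=1$, $d=4$, and $T=\{4,5,7,8,9\}$.
The cone $\Cone_{\bm i}$ has the extremal ray spanned by $\bm p^5(\varpi_1)=(0,0,0,1,1,0,0,0,0)$.
It also contains $\bm p^3(\rho)+\bm e_5=(1,3,2,0,1,0,0,0,0)$, whose fourth coordinate is zero.
So a second extremal ray ends at position $5$, and $\Cone_{\bm i}$ is not simplicial.
\end{example}

\section{Simplicial string cones in types $B$ and $C$}\label{sec_simplicial}

We first turn Corollary~\ref{cor_skip} into a description of the word. This step is still valid in every type.

\begin{proposition}\label{prop_shape}
Assume that $\Cone_{\bm i}$ is simplicial, and that $d$ is maximal among all words obtained from $\bm i$ by $2$-moves.
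\begin{enumerate}
\item $T=\{d,d+1,\dots,N\}$, and $(i_1,\dots,i_{d-1})$ is a reduced word for the longest element of $W_J$.
\item Each weight in the orbit $W\varpi_j$ pairs positively with at most one simple coroot.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that some position $l>d$ is not in $T$, and take the first one.
The root $\gamma\coloneqq s_{i_d}\cdots s_{i_{l-1}}\alpha_{i_l}$ is positive, $v_{d-1}\gamma=\beta_l$, and $\langle\varpi_j,\gamma^\vee\rangle=p_l(\varpi_j)=0$.
So $\gamma$ is a nonnegative combination of the $\alpha_i$ with $i\in\{i_d,\dots,i_l\}\setminus\{j\}$.
Since $v_{d-1}\gamma$ is positive, $v_{d-1}\alpha_i$ is positive for one such $i$.
The first position after $d-1$ with letter $i$ lies in $\{d+1,\dots,l\}$.
By Corollary~\ref{cor_skip} with $m=d-1$ it is not in $T$, so it equals $l$.
Thus $i_l$ differs from $i_d,\dots,i_{l-1}$.
By \eqref{eq_weight},
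\[
0=p_l(\varpi_j)=-\sum_{d\leq k<l}p_k(\varpi_j)\langle\alpha_{i_k},h_{i_l}\rangle .
\]
Here every $p_k(\varpi_j)$ is positive and every pairing is nonpositive, so all the pairings vanish.
We can therefore bring the letter $i_l$ in front of $i_d$ by $2$-moves.
This increases $d$, a contradiction.
Hence $T=\{d,\dots,N\}$.
It follows that $\beta_1,\dots,\beta_{d-1}$ are all the positive roots of $\g_J$, which proves (1).

(2) Let $\mu=v_m^{-1}\varpi_j$ and $\langle\mu,h_i\rangle>0$.
Then $v_m\alpha_i$ is positive, and by Lemma~\ref{lem_points}(2) the first position $l>m$ with letter $i$ lies in $T$.
By Corollary~\ref{cor_skip}, $l$ is the first element of $T$ after $m$.
So $i=i_l$ is determined by $m$, and $s_i\mu=v_l^{-1}\varpi_j$.
Every element of $W\varpi_j$ is reached from $\varpi_j$ by steps $\mu\mapsto s_i\mu$ with $\langle\mu,h_i\rangle>0$.
Hence every element has the form $v_m^{-1}\varpi_j$, and (2) follows.
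\end{proof}

Now let $\g$ be of type $B_n$ or $C_n$, in the usual coordinates $\delta_1,\dots,\delta_n$.
Thus $\alpha_i=\delta_i-\delta_{i+1}$ for $i<n$, while $\alpha_n=\delta_n$ in type $B_n$ and $\alpha_n=2\delta_n$ in type $C_n$.
The steps $\mu\mapsto s_i\mu$ with $\langle\mu,h_i\rangle>0$ arrange the orbit of $\varpi_1=\delta_1$ in a single path, whose labels spell $\bm t_1$:
\begin{equation}\label{eq_path}
\delta_1\xrightarrow{\,1\,}\delta_2\xrightarrow{\,2\,}\cdots\xrightarrow{n-1}\delta_n\xrightarrow{\,n\,}-\delta_n\xrightarrow{n-1}\cdots\xrightarrow{\,1\,}-\delta_1 .
\end{equation}

\begin{proposition}\label{prop_product}
Let $n\geq2$ and $\bm i=(\bm i',\bm t_1)$, where $\bm i'$ is a reduced word for the longest element of $W_{\{2,\dots,n\}}$.
Let $\bm r_k\in\R^{2n-1}$ \textup{(}$1\leq k\leq2n-1$\textup{)} be obtained by setting all but the first $k$ entries equal to zero in
\[
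(\underbrace{1,\dots,1}_{n-1},c,\underbrace{1,\dots,1}_{n-1}),\qquad c\coloneqq\begin{cases}2&\text{in type }B_n,\\1&\text{in type }C_n.\end{cases}
\]
Then $\Cone_{\bm i}=\Cone_{\bm i'}\times K$, where $K$ is the simplicial cone spanned by $\bm r_1,\dots,\bm r_{2n-1}$.
\end{proposition}

\begin{proof}
View $\R^{2n-1}$ as the last $2n-1$ coordinates of $\R^N$.
By \eqref{eq_path}, the $\bm r_k$ are the nonzero vectors $\bm p^m(\varpi_1)$.
So $\Cone_{\bm i'}\times K\subseteq\Cone_{\bm i}$ by Lemma~\ref{lem_points}(1), Remark~\ref{rmk_standard}(2), and convexity.
Both cones are rational, so it suffices to show that they have the same series $\sum x^{\nu(\bm a)}$, where $\bm a$ runs over the lattice points.

By (F1) and the Poincar\'e--Birkhoff--Witt theorem, the series of $\Cone_{\bm i}$ is $\prod_{\beta>0}(1-x^\beta)^{-1}$, and likewise for $\Cone_{\bm i'}$.
We must therefore show that the series of $K$ is the same product taken over the roots $\delta_1\pm\delta_i$ ($2\leq i\leq n$) and $2\delta_1/c$.
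By \eqref{eq_weight} and \eqref{eq_path}, the weights $\nu(\bm r_k)$ are $\delta_1\pm\delta_i$ ($2\leq i\leq n$) and $2\delta_1$.
If $c=1$, the $\bm r_k$ form a basis of the lattice, and we are done.
If $c=2$, they span a sublattice of index two, and the only nonzero lattice point in their half-open parallelepiped is $\frac12(\bm r_{n-1}+\bm r_n)$, for which $\nu=\delta_1$.
The factor $(1-x^{2\delta_1})^{-1}$ is then replaced by $(1+x^{\delta_1})(1-x^{2\delta_1})^{-1}=(1-x^{\delta_1})^{-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Conditions (1) and (2) are equivalent by Proposition~\ref{prop_facets}.
We prove that (2) and (3) are equivalent by induction on $n$, for both types together.
By Remark~\ref{rmk_standard}(1), neither condition is affected by $2$-moves.

For $n=2$, the only reduced words are $\bm i_C^{(2)}=(2,1,2,1)$ and $\bm j_C^{(2)}=(1,2,1,2)$.
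The first has a simplicial cone by Proposition~\ref{prop_product}, since $\Cone_{(2)}$ is a half-line.
The second turns into the first when we exchange the two labels, and with them the types $B_2$ and $C_2$.

Let $n\geq3$.
The words $\bm i_C^{(n)}$ and $\bm j_C^{(n)}$ are $(\bm i',\bm t_1)$, where $\bm i'$ is the corresponding word of rank $n-1$ written in the letters $2,\dots,n$.
So (3) implies (2) by induction and Proposition~\ref{prop_product}.

Conversely, let $\Cone_{\bm i}$ be simplicial, and apply $2$-moves to make $d$ maximal.
If $1<j<n$, then $s_j\varpi_j=\varpi_j-\alpha_j$ pairs positively with $h_{j-1}$ and $h_{j+1}$.
If $j=n$, then $s_{n-1}s_n\varpi_n=\varpi_n-\alpha_n+\langle\alpha_n,h_{n-1}\rangle\alpha_{n-1}$ pairs positively with $h_{n-2}$ and $h_n$.
Hence $j=1$ by Proposition~\ref{prop_shape}(2).
By Proposition~\ref{prop_shape}(1), the letters $i_d,\dots,i_N$ lead along the path \eqref{eq_path} from $\delta_1$ to $-\delta_1$, so $\bm i=(\bm i',\bm t_1)$ with $\bm i'$ a reduced word for the longest element of $W_{\{2,\dots,n\}}$.
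The cone $\Cone_{\bm i'}$ is a face of $\Cone_{\bm i}$, so it is simplicial.
By induction $\bm i'$ satisfies (3), and therefore so does $\bm i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_DEF}]
We check that no vertex $j$ satisfies Proposition~\ref{prop_shape}(2).
For a path of distinct vertices $j=j_1,\dots,j_r$ in the Dynkin diagram, we have
\[
\mu\coloneqq s_{j_r}\cdots s_{j_1}\varpi_j=\varpi_j-c_1\alpha_{j_1}-\dots-c_r\alpha_{j_r}\qquad\text{with all }c_k>0 .
\]
So $\langle\mu,h_i\rangle>0$ for every vertex $i$ outside the path and adjacent to it.
In types $D$ and $E$, the path from $j$ to the branch vertex has at least two such vertices $i$.
In type $F_4$ with $j$ an inner vertex, so does the path with $r=1$.
In type $F_4$ with $j$ an end vertex, take $r=3$.
Then $\mu$ pairs positively with the coroot of the fourth vertex, and the double edge gives $\langle\mu,h_{j_2}\rangle=-c_2+2c_2>0$.
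\end{proof}

\section{Application to Gelfand--Tsetlin polytopes in type $C$}\label{sec_GT}

Let $\g$ be of type $C_n$.
The Gelfand--Tsetlin polytope $GT_{C_n}(\lambda)$ is defined by interlacing inequalities, each of which compares a coordinate with another coordinate or with an integer; in particular, its vertices are integral.
Littelmann \cite[Corollary 7]{Lit98} proved that it is unimodularly equivalent to the string polytope of $\bm i_C^{(n)}$ and $\lambda$.
For completeness we deduce the second theorem of \cite{CFL}, following the argument given there.

\begin{corollary}[{\cite[Theorem 1.2]{CFL}}]
Let $n\geq2$ and $\bm i\in R(w_0)$. The polytopes $\Delta_{\bm i}(\rho)$ and $GT_{C_n}(\rho)$ are unimodularly equivalent exactly when $\bm i=\bm i_C^{(n)}$.
\end{corollary}

\begin{proof}
By Littelmann's result and Theorem~\ref{thm_main}, $GT_{C_n}(\rho)$ has $2N$ facets.
In view of Theorem~\ref{thm_main} and Remarks~\ref{rmk_moves} and~\ref{rmk_standard}(1), it is enough to find a non-integral vertex of $\Delta_{\bm i}(\rho)$ for $\bm i=\bm j_C^{(n)}$.
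By Remark~\ref{rmk_standard}(2) and Proposition~\ref{prop_product} in type $B_2$, the face $a_5=\dots=a_N=0$ of this polytope is given by
\begin{gather*}
a_1\geq0,\qquad 2a_2\geq a_3\geq2a_4\geq0,\\
a_1-2a_2+2a_3-2a_4\leq1,\qquad a_2-a_3+2a_4\leq1,\qquad a_3-2a_4\leq1,\qquad a_4\leq1 .
\end{gather*}
The point $(0,\frac32,3,1)$, found in \cite{CFL}, satisfies all of these.
It is the unique solution of $a_1=0$, $2a_2=a_3$, $a_3-2a_4=1$, $a_4=1$, so it is a vertex.
\end{proof}

\begin{thebibliography}{CKLP21}

\bibitem[BZ01]{BZ01}
A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001), 77--128.

\bibitem[CFL]{CFL}
Y.~Cho, N.~Fujita, and E.~Lee, \emph{On combinatorics of string polytopes in types $B$ and $C$}, arXiv version of June 2023.

\bibitem[CKLP21]{CKLP21}
Y.~Cho, Y.~Kim, E.~Lee, and K.-D. Park, \emph{On the combinatorics of string polytopes}, J. Combin. Theory Ser. A \textbf{184} (2021), 105508; arXiv:1904.00130.

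\bibitem[GP00]{GP00}
O.~Gleizer and A.~Postnikov, \emph{Littlewood--Richardson coefficients via Yang--Baxter equation}, Internat. Math. Res. Notices (2000), no.~14, 741--774.

\bibitem[Kas91]{Kas91}
M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Kas93]{Kas93}
M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem[KS]{KS}
G.~Koshevoy and B.~Schumann, \emph{Redundancy in string cone inequalities and multiplicities in potential functions on cluster varieties}, arXiv:2109.14439.

\bibitem[Lit98]{Lit98}
P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998), 145--179.

\bibitem[Nak99]{Nak99}
T.~Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra \textbf{219} (1999), 571--597; arXiv:math/9806085.

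\bibitem[Nak02]{Nak02}
T.~Nakashima, \emph{Polytopes for crystallized Demazure modules and extremal vectors}, Comm. Algebra \textbf{30} (2002), 1349--1367; arXiv:math/0002015.

\bibitem[NZ97]{NZ97}
T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. \textbf{131} (1997), 253--278; arXiv:q-alg/9703045.

\end{thebibliography}

\end{document}
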